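\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setenumerate{leftmargin=*}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bb}{\mathbf b}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\e}{\mathrm e}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Uniform twisted approximation via random series]
{Uniform Twisted Diophantine Approximation via Random Series}
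\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kim and Neckrasov which computes, for an arbitrary real matrix, the Hausdorff dimensions of the intersection and the union over $c>0$ of the sets of twisted $c\psi$-Dirichlet vectors. The upper bound is a double count of lattice paths, and the lower bound comes from one series of independent random lattice vectors. The absence of a dimension drop follows from a monotonicity property of lattice counts.

The argument does not need the regularity hypothesis of the original theorem. The formulae therefore hold for every continuous function $\psi$ strictly decreasing to zero, which answers a question of Kim and Neckrasov.
\end{abstract}

\maketitle

\tableofcontents

\part{Results}

\section{Introduction}

\subsection{Background and motivation}

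Fix positive integers $m,n$ and a real $m\times n$ matrix $A$. Let $d=m+n$, and let $|\cdot|$ be the supremum norm. By an \emph{approximating function} we mean a continuous, strictly decreasing bijection $\psi$ of $(0,\infty)$ onto itself. The set $D_A(\psi)$ of \emph{twisted $\psi$-Dirichlet vectors} consists of those $\bb\in\T^m=\R^m/\Z^m$ for which the inequalities
\begin{equation}\label{eq:system}
 |A\q-\p-\bb|\le\psi(T),\qquad |\q|\le T
\end{equation}
can be solved in $(\p,\q)\in\Z^m\times\Z^n$ whenever $T$ is large enough. Only large $T$ matter here, so the requirement that $\psi$ be unbounded near zero is merely a normalization.

When $A$ is allowed to vary as well, the solvability of \eqref{eq:system} is governed by the zero--one law of Kleinbock and Wadleigh \cite{KW19} and the Hausdorff-measure laws of T.~Kim and W.~Kim \cite{KK22}. For fixed $A$, transference gives conditions under which $D_A(\psi)$ is null or is the whole torus; see Moshchevitin and Neckrasov \cite{MN25}. D.~H.~Kim and Liao \cite{KL19} used continued fractions to find the Hausdorff dimension for $m=n=1$ and power functions, away from the critical exponents.

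Arbitrary matrices were treated by T.~Kim and Neckrasov \cite[Theorem~1.2]{KN-II}. They assume that $\psi$ is \emph{lower quasimultiplicative}: for some $\tau>0$, one has $\psi(RT)\ge R^{-\tau}\psi(T)$ for all large $R$ and $T$. Their subsequent report \cite{KN-report} describes the same method under the same hypothesis, and we know of no other proof. The aim of this paper is to give a simpler one, in which the hypothesis also turns out to be unnecessary.

\subsection{The main theorem}

We keep the notation of \cite{KN-II}. The two \emph{endpoint sets} are
\[
 \Sing_A(\psi):=\bigcap_{c>0}D_A(c\psi),\qquad
 U_A(\psi):=\bigcup_{c>0}D_A(c\psi).
\]
Consider the lattice and the diagonal matrices
\[
 \Lambda_A:=\{(A\q-\p,\q):\p\in\Z^m,\ \q\in\Z^n\},\qquad
 a_t:=\operatorname{diag}(\e^{t/m}I_m,\e^{-t/n}I_n),
\]
and let $\lambda_1(t)\le\dots\le\lambda_d(t)$ be the successive minima of $a_t\Lambda_A$ with respect to $[-1,1]^d$. For $R,Q>0$, set
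\[
 t_{R,Q}:=\frac{mn}{d}\log\frac QR,\qquad
 \cN_A(R,Q):=\prod_{i=1}^d
 \max\left\{\frac{Q^{n/d}R^{m/d}}{\lambda_i(t_{R,Q})},1\right\}.
\]
Finally, for $L,c>0$, set $T_j:=\psi^{-1}(\e^{-jL})$ and
\[
 \cP_{A,\psi}(L,c):=\liminf_{\ell\to\infty}\frac1{\ell L}
 \sum_{j=0}^{\ell-1}\log
 \frac{\cN_A(c\psi(T_j),T_{j+1})}{\cN_A(c\psi(T_{j+1}),T_{j+1})}.
\]

\begin{thm}\label{thm:main}
The following hold for every real $m\times n$ matrix $A$ and every approximating function $\psi$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Both limits
\[
 P_-(A,\psi):=\lim_{L\to\infty}\inf_{c>0}\cP_{A,\psi}(L,c),\qquad
 P_+(A,\psi):=\lim_{L\to\infty}\sup_{c>0}\cP_{A,\psi}(L,c)
\]
exist, and
\begin{align*}
 \dim_H\Sing_A(\psi)&=\inf_{c>0}\dim_HD_A(c\psi)=P_-(A,\psi),\\
 \dim_HU_A(\psi)&=\sup_{c>0}\dim_HD_A(c\psi)=P_+(A,\psi).
\end{align*}
\item The function $c\mapsto\dim_HD_A(c\psi)$ is constant exactly when $P_-(A,\psi)=P_+(A,\psi)$. In that case
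\[
\begin{split}
 \dim_HD_A(\psi)&=\dim_H\Sing_A(\psi)=\dim_HU_A(\psi)\\
 &=P_\pm(A,\psi)=\lim_{L\to\infty}\cP_{A,\psi}(L,1).
\end{split}
\]
\end{enumerate}
\end{thm}

For lower quasimultiplicative $\psi$, this is precisely \cite[Theorem~1.2]{KN-II}.

\subsection{On rescaled functions}

In \cite[\S11.2]{KN-II} it is asked whether lower quasimultiplicativity can be removed. The question is posed for endpoint sets built from $\widetilde\psi_c(T):=c\psi(T/c)$ rather than $c\psi$. The two definitions agree for lower quasimultiplicative $\psi$, and we show that they always give the same dimensions. Thus the answer is affirmative.

\begin{prop}\label{prop:rescaled}
For every $A$ and every approximating function $\psi$,
\[
 \dim_H\bigcap_{c>0}D_A(\widetilde\psi_c)=P_-(A,\psi),\qquad
 \dim_H\bigcup_{c>0}D_A(\widetilde\psi_c)=P_+(A,\psi).
\]
\end{prop}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

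The overall plan is that of Kim and Neckrasov. One works with radii in geometric progression of ratio $\e^{-L}$, and measures each step by the quotient of two lattice counts. Constants lost at each step cost $O(1/L)$ in dimension, and $\Sing_A(\psi)$ is reached by a diagonal choice. We carry out the plan differently in three places.

For the upper bound, \cite[\S4.2]{KN-II} builds a tree of Vitali subcollections whose dilates cover the set. We count lattice paths with prescribed step sizes instead. Each approximable point is the approximate endpoint of many such paths, so few of these points can be far apart.

For the lower bound, \cite[\S4.3]{KN-II} builds a second tree, this time of nested disjoint balls. We add up independent lattice vectors, each uniformly distributed in a box. Overlaps are allowed, so nothing has to be selected or separated. A new term is added only when the denominator bound enters a new dyadic range. This keeps the total denominator under control for every $\psi$.

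For the intersection, \cite[\S5.2]{KN-II} varies the radii. The resulting quotients are not monotone in the parameter, and the argument passes through a diagonalization lemma for general arrays and an interpolation lemma for functions. We fix the radii and vary the denominator bounds. Each quotient is then monotone up to a constant, by Lemma~\ref{lem:count}(iii), and the diagonal sequence can be written down as a supremum.

Some ingredients are classical. Series with restricted digits are a familiar source of sets of prescribed dimension, as in the additive groups of Erd\H os and Volkmann \cite{EV66}. The proof of Lemma~\ref{lem:count}(iii) is a fibre count of a kind standard in additive combinatorics; compare \cite[Chapter~2]{TV06}. The lattice-point estimate in Lemma~\ref{lem:count}(i) is well known and is also used in \cite{KN-I,KN-II}. We prove it for completeness, following Henk \cite{Hen02} for the upper bound. No result of \cite{KN-I,KN-II} is assumed.

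\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:estimates} states two dimension estimates, and Section~\ref{sec:constructions} proves them. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}, and Proposition~\ref{prop:rescaled} in Section~\ref{sec:rescaled}.

\medskip
\noindent\textbf{Conventions.}
The letter $C$ denotes a positive constant depending only on $d$, which may change between occurrences. The constants in $\ll$, $\asymp$ and $O(\cdot)$ depend only on $d$ and on any subscripts shown. We identify subsets of $\T^m$ with their periodic lifts to $\R^m$, which have the same Hausdorff dimension.

Besides countable stability, we use two basic facts about $\dim_H$; see \cite[\S4.1]{Fal14}. First, if $F$ is covered for each large $\ell$ by $M_\ell$ balls of radius $\rho_\ell\to0$, then $\dim_HF\le\liminf_\ell\log M_\ell/\log(1/\rho_\ell)$. Second, if a compact set $F$ carries a probability measure giving mass at most a fixed multiple of $r^s$ to every ball of small radius $r$, then $\dim_HF\ge s$. The latter is the mass distribution principle.

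\part{Proofs}

\section{The upper and lower estimates}\label{sec:estimates}

For $R,Q>0$, let
\[
 \Lambda_A(R,Q):=\{(\x,\q)\in\Lambda_A:|\x|\le R,\ |\q|\le Q\},\qquad
 N_A(R,Q):=\#\Lambda_A(R,Q).
\]
Given $L\ge1$ and $r_0>0$, put $r_j:=r_0\e^{-jL}$, so that $r_{j+1}\le r_j/2$, and define
\[
 w_j(Q):=\log\frac{N_A(r_{j-1},Q)}{N_A(r_j,Q)}\ge0,\qquad j\ge1.
\]

Let $\bQ=(Q_j)_{j\ge1}$ be any nondecreasing sequence of positive numbers. Call $(\x,\q)\in\Lambda_A$ a \emph{$j$-approximant} of $\bb\in\R^m$ if
\[
 |\x-\bb|\le r_j\qquad\text{and}\qquad|\q|\le Q_j.
\]
Let $E(\bQ)$ be the set of $\bb$ having a $j$-approximant for all large $j$, and put
\[
 \delta(\bQ):=\liminf_{\ell\to\infty}\frac1{\ell L}\sum_{j=1}^{\ell}w_j(Q_j).
\]

\begin{prop}[Upper estimate]\label{prop:upper}
One has $\dim_HE(\bQ)\le\delta(\bQ)+C/L$.
\end{prop}

\begin{prop}[Lower estimate]\label{prop:lower}
One has $\dim_HE(\bQ)\ge\delta(\bQ)-C/L$.
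\end{prop}

Both estimates concern the same set, and neither imposes a growth condition on $\bQ$.

\section{Lattice counting and the two constructions}\label{sec:constructions}

\subsection{The counting function}

\begin{lem}\label{lem:count}
Uniformly in $R,Q>0$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N_A(R,Q)\asymp\cN_A(R,Q)$.
\item $N_A(\alpha R,\beta Q)\asymp_{\alpha,\beta}N_A(R,Q)$ for all $\alpha,\beta>0$.
\item If $0<R'\le R$ and $0<Q'\le Q$, then
\[
 \frac{N_A(R,Q')}{N_A(R',Q')}\ll\frac{N_A(R,Q)}{N_A(R',Q)}.
\]
In particular, $w_j(Q)\ge w_j(Q')-C$ whenever $Q\ge Q'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\|\cdot\|$ be the norm with unit ball $K=[-R,R]^m\times[-Q,Q]^n$. Let $\mu_1\le\dots\le\mu_d$ be the successive minima of $\Lambda_A$ in this norm, attained at independent vectors $\bv_1,\dots,\bv_d$. Since $a_{t_{R,Q}}K=Q^{n/d}R^{m/d}[-1,1]^d$, we have
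\begin{equation}\label{eq:minima}
 \cN_A(R,Q)=\prod_{i=1}^d\max\{1/\mu_i,1\}.
\end{equation}
The vectors $\sum k_i\bv_i$ with integers $0\le k_i\le1/(d\mu_i)$ are distinct and lie in $K$. Hence $N_A(R,Q)\ge d^{-d}\cN_A(R,Q)$.

Conversely, put $V_i=\operatorname{span}(\bv_1,\dots,\bv_i)$ and $V_0=\{0\}$, so that lattice vectors outside $V_{i-1}$ have norm at least $\mu_i$. Choose a basis $\be_1,\dots,\be_d$ of $\Lambda_A$ with $\be_i\in V_i$. Let $M_i$ be the least of the numbers $1,2,4,\dots$ with $M_i\mu_i>2$. Then $M_i\le\max\{4/\mu_i,1\}$, and $M_i$ divides $M_h$ for $h\le i$. If $\bu=\sum_{h\le i}k_hM_h\be_h$ with $k_h\in\Z$ and $k_i\ne0$, then $\bu/M_i\in\Lambda_A\setminus V_{i-1}$, so $\|\bu\|\ge M_i\mu_i>2$. The lattice points of $K$ are therefore distinct modulo $\bigoplus_i\Z M_i\be_i$, and $N_A(R,Q)\le\prod_i M_i\le4^d\cN_A(R,Q)$.

(ii) Doubling $K$ halves each $\mu_i$, so (i) and \eqref{eq:minima} give $N_A(2R,2Q)\ll N_A(R,Q)$. The claim follows because $N_A$ is nondecreasing in each variable.

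(iii) Addition maps $\Lambda_A(R,Q')\times\Lambda_A(R',Q)$ into $\Lambda_A(2R,2Q)$. If two pairs satisfy $\bu+\bv=\bu'+\bv'$, then
\[
 \bu-\bu'=\bv'-\bv\in\Lambda_A(2R,2Q')\cap\Lambda_A(2R',2Q)=\Lambda_A(2R',2Q').
\]
So each fibre has at most $N_A(2R',2Q')$ elements, and
\[
 N_A(R,Q')\,N_A(R',Q)\le N_A(2R,2Q)\,N_A(2R',2Q').
\]
Now apply (ii).
\end{proof}

\subsection{The upper construction: proof of Proposition~\ref{prop:upper}}

Fix $k\ge1$ and $\bv_k\in\Lambda_A$. Let $F$ be the set of $\bb$ which have $\bv_k$ as a $k$-approximant and have a $j$-approximant for every $j>k$. Countably many such sets cover $E(\bQ)$, so it suffices to bound $\dim_HF$.

For $\ell>k$, a \emph{path} is a sequence $\bu_k,\dots,\bu_\ell$ in $\Lambda_A$ such that
\[
 \bu_k=\bv_k,\qquad \bu_j-\bu_{j-1}\in\Lambda_A(4r_{j-1},4Q_j)\quad(k<j\le\ell).
\]
There are exactly $\prod_{j=k+1}^\ell N_A(4r_{j-1},4Q_j)$ paths.

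Let $\bb\in F$, and fix a $j$-approximant $\bv_j$ of $\bb$ for each $j>k$. Take $\bu_k=\bv_k$ and any $\bu_j\in\bv_j+\Lambda_A(r_j,Q_j)$ for $k<j\le\ell$. Each $\bu_j=(\x_j,\q_j)$ satisfies $|\x_j-\bb|\le2r_j$ and $|\q_j|\le2Q_j$, so these points form a path. Thus at least $\prod_{j=k+1}^\ell N_A(r_j,Q_j)$ paths satisfy $|\x_\ell-\bb|\le2r_\ell$.

No path can do so for two points at distance greater than $4r_\ell$. Hence a subset of $F$ with all mutual distances greater than $4r_\ell$ has at most
\[
 \prod_{j=k+1}^\ell\frac{N_A(4r_{j-1},4Q_j)}{N_A(r_j,Q_j)}
 \le\exp\Bigl(C\ell+\sum_{j=1}^\ell w_j(Q_j)\Bigr)
\]
elements, by Lemma~\ref{lem:count}(ii). The closed balls of radius $4r_\ell$ about a maximal such subset cover $F$. Since $\log(1/(4r_\ell))\sim\ell L$, we obtain $\dim_HF\le\delta(\bQ)+C/L$. \qed

\subsection{The lower construction: proof of Proposition~\ref{prop:lower}}

Let $H_j$ be the number of the form $2^i$, $i\in\Z$, with $Q_j/4<H_j\le Q_j/2$. Define independent random vectors $(\x_j,\q_j)\in\Lambda_A$ as follows. If $j=1$ or $H_j>H_{j-1}$, choose $(\x_j,\q_j)$ uniformly from $\Lambda_A(r_{j-1}/2,H_j)$. Otherwise let it be zero. Put
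\[
 X:=\sum_{j\ge1}\x_j.
\]
The nonzero terms come with distinct powers of two, so for every $j\ge1$
\begin{equation}\label{eq:partial}
 |\q_1+\dots+\q_j|\le2H_j\le Q_j,\qquad
 |\x_1+\dots+\x_j-X|\le\sum_{i\ge j}\frac{r_i}2\le r_j.
\end{equation}
Thus the $j$-th partial sum is a $j$-approximant of $X$, and the possible values of $X$ form a compact subset of $E(\bQ)$.

Fix $\y\in\R^m$ and $\ell\ge1$. Split $\{1,\dots,\ell\}$ into maximal blocks $\{g,\dots,h\}$ on which $H_j$ is constant. In such a block $(\x_g,\q_g)$ is uniform on $\Lambda_A(r_{g-1}/2,H_g)$, and the other terms are zero. If $|X-\y|\le r_\ell$, then \eqref{eq:partial} with $j=h$ shows that, for every block,
\begin{equation}\label{eq:event}
 |\x_1+\dots+\x_g-\y|\le2r_h.
\end{equation}
Condition on the terms with index less than $g$. Any two values of $(\x_g,\q_g)$ satisfying \eqref{eq:event} differ by an element of $\Lambda_A(4r_h,2H_g)$. By Lemma~\ref{lem:count}(ii), the conditional probability of \eqref{eq:event} is therefore at most
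\[
 \frac{N_A(4r_h,2H_g)}{N_A(r_{g-1}/2,H_g)}
 \ll\frac{N_A(r_h,H_g)}{N_A(r_{g-1},H_g)}
 =\exp\Bigl(-\sum_{j=g}^hw_j(H_j)\Bigr).
\]
The same part of the lemma gives $w_j(H_j)=w_j(Q_j)+O(1)$. Multiplying over the blocks, of which there are at most $\ell$, we get
\begin{equation}\label{eq:ball}
 \mathbb P\bigl(|X-\y|\le r_\ell\bigr)
 \le\exp\Bigl(C\ell-\sum_{j=1}^\ell w_j(Q_j)\Bigr).
\end{equation}

Let $0<s<\delta(\bQ)-C/L$, with $C$ as in \eqref{eq:ball}; if there is no such $s$, there is nothing to prove. For large $\ell$ and $r_{\ell+1}<r\le r_\ell$, we have
\[
 \mathbb P\bigl(|X-\y|\le r\bigr)\le\e^{-s\ell L}\le(r/r_1)^s
\]
for all $\y$. The mass distribution principle, applied to the law of $X$, gives $\dim_HE(\bQ)\ge s$. \qed

\section{Proof of the main theorem}\label{sec:main}

\subsection{Uniform estimates for Hausdorff dimension}

If $\varphi$ is an approximating function and $Q_j=\varphi^{-1}(r_j)$, then
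\begin{equation}\label{eq:sandwich}
 D_A(\varphi)\subseteq E(\bQ)\subseteq D_A(\e^L\varphi).
\end{equation}
For the first inclusion, take $T=Q_j$ in the definition of $D_A(\varphi)$. For the second, note that a $j$-approximant serves for all $T\in[Q_j,Q_{j+1}]$, since there $r_j=\e^L\varphi(Q_{j+1})\le\e^L\varphi(T)$.

Take $\varphi=c\psi$ and $r_0=c$. Then $r_j=c\psi(T_j)$ and $Q_j=T_j$, so Lemma~\ref{lem:count}(i) gives $\cP_{A,\psi}(L,c)=\delta(\bQ)+O(1/L)$. Propositions~\ref{prop:upper} and~\ref{prop:lower} together with \eqref{eq:sandwich} now yield, for all $L\ge1$ and $c>0$,
\begin{equation}\label{eq:uniform}
 \dim_HD_A(c\psi)-\frac CL\le\cP_{A,\psi}(L,c)
 \le\dim_HD_A(\e^Lc\psi)+\frac CL.
\end{equation}

\subsection{No dimension drop}

\begin{prop}\label{prop:no-drop}
If $\varphi_1,\varphi_2,\dots$ are approximating functions with $\varphi_{k+1}\le\varphi_k/2$ for all $k$, then
\[
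 \dim_H\bigcap_{k\ge1}D_A(\varphi_k)=\inf_{k\ge1}\dim_HD_A(\varphi_k).
\]
\end{prop}

\begin{proof}
Call the right-hand side $s$; the left-hand side is clearly at most $s$. Fix $L\ge1$, take $r_0=1$, and define $\bQ^k$ by $Q^k_j:=\varphi_k^{-1}(r_j)$. These numbers decrease in $k$ and increase to infinity in $j$. By \eqref{eq:sandwich} and Proposition~\ref{prop:upper}, $\delta(\bQ^k)\ge s-C/L$ for every $k$. After enlarging $C$, we can thus choose positive integers $\ell_1<\ell_2<\cdots$ such that
\begin{equation}\label{eq:choice}
 \sum_{j=1}^\ell w_j(Q^k_j)\ge\ell(sL-C)\qquad\text{for all }\ell\ge\ell_k.
\end{equation}
Define a nondecreasing sequence $\bQ$ by
\[
 Q_j:=\sup_{k\ge1}Q^k_{\min\{j,\ell_{k+1}\}}\le Q^1_j.
\]

If $\ell_k\le\ell<\ell_{k+1}$, then $Q_j\ge Q^k_j$ for all $j\le\ell$. Hence \eqref{eq:choice} and Lemma~\ref{lem:count}(iii) give $\delta(\bQ)\ge s-O(1/L)$. By Proposition~\ref{prop:lower}, $\dim_HE(\bQ)\ge s-O(1/L)$.

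Now fix $k$. In the supremum defining $Q_j$, the first $k-1$ terms are bounded in $j$, and the others are at most $Q^k_j$. So $Q_j\le Q^k_j$ for all large $j$, and $E(\bQ)\subseteq E(\bQ^k)$. By \eqref{eq:sandwich},
\[
 E(\bQ)\subseteq\bigcap_{k\ge1}D_A(\e^L\varphi_k)=\bigcap_{k\ge1}D_A(\varphi_k),
\]
where the equality holds because $\e^L\varphi_{k+i}\le\varphi_k$ once $2^i\ge\e^L$. Letting $L\to\infty$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take the infimum, or the supremum, over $c>0$ in \eqref{eq:uniform}. The factor $\e^L$ is absorbed into $c$, so on letting $L\to\infty$ we find that both limits exist and
\begin{equation}\label{eq:endpoints}
 P_-(A,\psi)=\inf_{c>0}\dim_HD_A(c\psi),\qquad
 P_+(A,\psi)=\sup_{c>0}\dim_HD_A(c\psi).
\end{equation}
The sets $D_A(c\psi)$ increase with $c$. Hence the infimum equals $\dim_H\Sing_A(\psi)$, by Proposition~\ref{prop:no-drop} with $\varphi_k=2^{-k}\psi$. The supremum equals $\dim_HU_A(\psi)$, by countable stability. This proves (i).

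The equivalence in (ii) is immediate from \eqref{eq:endpoints}. If $\dim_HD_A(c\psi)$ does not depend on $c$, then \eqref{eq:uniform} shows that $\cP_{A,\psi}(L,1)$ is within $C/L$ of this common value. Together with (i), this gives the remaining equalities. \qed

\section{Proof of Proposition~\ref{prop:rescaled}}\label{sec:rescaled}

Fix $a>0$. Replacing $\psi$ by $T\mapsto\psi(T/a)$ replaces $T_j$ by $aT_j$ and leaves the radii $c\e^{-jL}$ unchanged. By Lemma~\ref{lem:count}(i) and (ii), this changes $\cP_{A,\psi}(L,c)$ by $O_a(1/L)$, uniformly in $c$, and so does not change $P_\pm(A,\psi)$. Applying \eqref{eq:endpoints} to the new function gives
\begin{equation}\label{eq:between}
 P_-(A,\psi)\le\dim_HD_A(\widetilde\psi_a)\le P_+(A,\psi).
\end{equation}

The functions $\widetilde\psi_a$ increase with $a$, and $\widetilde\psi_{a/2}\le\widetilde\psi_a/2$. By \eqref{eq:between} and Proposition~\ref{prop:no-drop} with $\varphi_k=\widetilde\psi_{2^{-k}}$, the intersection $\bigcap_aD_A(\widetilde\psi_a)$ has dimension at least $P_-(A,\psi)$. It is contained in $\Sing_A(\psi)$, because $\widetilde\psi_a\le a\psi$ for $a\le1$, so equality holds by Theorem~\ref{thm:main}.

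Likewise, \eqref{eq:between} and countable stability show that $\bigcup_aD_A(\widetilde\psi_a)$ has dimension at most $P_+(A,\psi)$. This union contains $U_A(\psi)$, because $\widetilde\psi_a\ge a\psi$ for $a\ge1$, and equality follows again. \qed

\section{Concluding remarks}

The factor $\e^L$ in \eqref{eq:uniform} enters only through the second inclusion in \eqref{eq:sandwich}. Because of it, our argument, like the original one, does not determine $\dim_HD_A(c\psi)$ for an individual $c$ when $P_-(A,\psi)<P_+(A,\psi)$. We have not addressed that problem or the weighted one, both of which are raised in \cite[\S11]{KN-II}.

\begin{thebibliography}{KN26c}

\bibitem[EV66]{EV66}
P.~Erd\H os and B.~Volkmann, \emph{Additive Gruppen mit vorgegebener Hausdorffscher Dimension}, J. Reine Angew. Math. \textbf{221} (1966), 203--208.

\bibitem[Fal14]{Fal14}
K.~Falconer, \emph{Fractal geometry: mathematical foundations and applications}, 3rd ed., John Wiley \& Sons, Chichester, 2014.

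\bibitem[Hen02]{Hen02}
M.~Henk, \emph{Successive minima and lattice points}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{70} (2002), part~I, 377--384; arXiv:math/0204158.

\bibitem[KK22]{KK22}
T.~Kim and W.~Kim, \emph{Hausdorff measure of sets of Dirichlet non-improvable affine forms}, Adv. Math. \textbf{403} (2022), 108353.

\bibitem[KL19]{KL19}
D.~H.~Kim and L.~Liao, \emph{Dirichlet uniformly well-approximated numbers}, Int. Math. Res. Not. IMRN (2019), no.~24, 7691--7732.

\bibitem[KN26a]{KN-I}
T.~Kim and V.~Neckrasov, \emph{Twisted Diophantine approximation I: Asymptotic theory}, 2026, arXiv:2609.36411.

\bibitem[KN26b]{KN-II}
T.~Kim and V.~Neckrasov, \emph{Twisted Diophantine approximation II: Uniform theory}, 2026, arXiv:2609.36412.

\bibitem[KN26c]{KN-report}
T.~Kim and V.~Neckrasov, \emph{Twisted Diophantine approximation: asymptotic and uniform results}, 2026, arXiv:2611.05824.

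\bibitem[KW19]{KW19}
D.~Kleinbock and N.~Wadleigh, \emph{An inhomogeneous Dirichlet theorem via shrinking targets}, Compos. Math. \textbf{155} (2019), 1402--1423.

\bibitem[MN25]{MN25}
N.~Moshchevitin and V.~Neckrasov, \emph{Metric theory of inhomogeneous Diophantine approximations with a fixed matrix}, 2025, arXiv:2503.21180.

\bibitem[TV06]{TV06}
T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge Studies in Advanced Mathematics, vol.~105, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
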